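\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\OO{{\mathcal O}}
\def\P{\mathbb P}
\def\A{\mathbb A}
\def\m{{\bf m}}
\def\gr{\mathop{\rm gr}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\centerline{\Large\bf Restriction Theorems for Principal Bundles}
\smallskip
\centerline{\Large\bf by Counting Sections}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Gurjar's restriction theorems. Let $X$ be a smooth projective variety with a very ample line bundle, over an algebraically closed field of any characteristic, and let $G$ be a reductive group. Then a semistable (resp.\ stable) principal $G$-bundle on $X$ stays semistable (resp.\ stable) on a general complete-intersection curve, as soon as all the defining degrees are large. The proof bounds the number of sections of a line bundle on such a curve, and then extends a destabilizing reduction from the curve to $X$ by linear algebra.
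\end{abstract}

Mathematics Subject Classification: 14J60, 14H60, 14H51

Key words: principal bundle, stability, restriction theorem, linear series

\section{Introduction}

Mehta and Ramanathan showed in the early 1980s that a semistable torsion-free sheaf remains semistable on a general complete-intersection curve of high degree (see [6]), and then that the same holds for stability (see [7]). Langer obtained effective versions in every characteristic from inequalities of Bogomolov type (see [5]). These results do not settle the case of principal bundles. The adjoint bundle of a stable bundle need not be stable, and in positive characteristic that of a semistable bundle need not be semistable. Both theorems were extended to principal bundles by Gurjar (see [2]), whose proof is the only one in this generality known to us. It follows the method of [6]. It uses Behrend's canonical reduction (see [1]) and its behaviour in families, openness of semistability and of stability, the Picard group of the generic curve, specialization of reductions to reducible curves, and the Enriques--Severi lemma for bounded families.

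The proof given here needs none of these. It rests on one inequality, in which no group or principal bundle appears. If $X$ has dimension $n$ and degree $d$, and $N$ is a line bundle on a general complete-intersection curve $C\subset X$, then
$$\deg N\le t\deg C\quad\Longrightarrow\quad h^0(C,N)\le d\binom{t+n}{n}.$$
The bound does not depend on the multidegree of $C$, and it has the same leading term as the Hilbert polynomial of $X$. A dimension count then shows that a map of low degree from $C$ to a projective space is given by forms of bounded degree on $X$. The stable theorem follows, and the semistable theorem is deduced from it by induction on $\dim G$. The argument covers all large multidegrees, where [2] works with those of the form $(\alpha_1^m,\dots,\alpha_{n-1}^m)$, and it allows the bundle to be undefined in codimension two.

Several ingredients come from earlier work. For plane curves the inequality is a case of Max Noether's theorem (see [3]). Maps of low degree have been extended from curves by other methods, by Serrano for curves on surfaces (see [10]) and by Hotchkiss, Lau and Ullery for complete intersections in $\P^n_{\mathbb C}$ (see [4]). Our dimension count is the usual one of rational interpolation. From [2] we keep the idea of embedding $E/P$ projectively and observing that equations of bounded degree which hold on $C$ must hold on $X$. Deducing the semistable case from the stable one is customary for sheaves (see [5]), and the passage to a Levi bundle which does this for principal bundles is due to Ramanathan (see [8]).

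Section 2 fixes notation and estimates how the degree of a rational map changes on a hypersurface.

Section 3 proves the inequality and uses it to extend maps from $C$ to $X$.

Section 4 deduces the stable restriction theorem.

Section 5 deduces the semistable restriction theorem.

\section{Preliminaries}

We work over an algebraically closed field $k$. Let $X$ be a smooth projective variety of dimension $n\ge2$, let $H$ be a very ample line bundle on it, and put $d=\deg X=H^n$. All degrees are taken with respect to $H$. An open set is \emph{large} if its complement has codimension at least two. A line bundle on a large open set extends uniquely to $X$, so it has a degree.

\bigskip
\centerline{\bf Principal bundles}
\medskip

Reductive groups are connected, as usual, and $Z_0(G)$ is the maximal central torus of $G$. Characters are written additively. If $E_P$ is a principal $P$-bundle and $W$ is a representation or a character of $P$, then $E_P(W)$ is the associated vector bundle.

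\begin{definition}
Let $G$ be reductive. A principal $G$-bundle $E$ on a large open subset of $X$, or on a smooth projective curve, is \emph{semistable} if $\deg E_P(\chi)\le0$ for every reduction $E_P$ to a parabolic subgroup $P$ over a large open set, and every dominant character $\chi$ of $P$ trivial on $Z_0(G)$. It is \emph{stable} if moreover the inequality is strict whenever $\chi\ne0$.
\end{definition}

Let $\chi_P$ be the determinant of the action of $P$ on its Lie algebra $\mathfrak p$, that is, the sum of the roots of its unipotent radical. It is dominant and trivial on $Z_0(G)$, and $-\chi_P$ defines an ample line bundle on $G/P$. The fundamental weights are positive rational multiples of the $\chi_P$ with $P$ standard and maximal. Hence it is enough to test the definition with $P$ standard and maximal, and $\chi=\chi_P$.

\bigskip
\centerline{\bf Complete intersections and rational maps}
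\medskip

Let $\m=(m_1,\dots,m_{n-1})$ be a tuple of positive integers. We write $\m\ge m_\circ$ if all $m_i\ge m_\circ$. A point of $S_\m=\prod_i|H^{\otimes m_i}|$ defines a chain
$$X=X_0\supset X_1\supset\dots\supset X_{n-1}=C,$$
where $X_i$ is the intersection of the first $i$ hypersurfaces. A statement holds for a \emph{general curve of type $\m$} if it holds at all closed points of a non-empty open subset of $S_\m$. For a general curve, each $X_i$ is smooth and irreducible of dimension $n-i$ by Bertini's theorem, and $C$ lies in any large open set fixed in advance. We have $\deg C=d\,m_1\cdots m_{n-1}$, and
\begin{equation}\label{vanish}
H^0(X,H^{\otimes l})\longrightarrow H^0(C,H^{\otimes l})\quad\text{is injective for }l<\min_i m_i,
\end{equation}
because the kernel of restriction from $X_{i-1}$ to $X_i$ is $H^0(X_{i-1},H^{\otimes(l-m_i)})=0$.

A rational map $\tau:X\dashrightarrow\P^r$ is defined on a large open set. We put
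$$\mu(\tau)=\frac{\deg\tau^*\OO(1)}{\deg X},$$
and use the same notation on smooth subvarieties of $X$. Restricting a rational map may lower $\mu$, since a new fixed divisor may appear. The loss is small.

\begin{lemma}\label{drop}
Let $\tau=(a_0:\dots:a_r)$ with $a_j\in H^0(X,H^{\otimes t})$. Let $X'\in|H^{\otimes m}|$ be smooth and irreducible, and suppose that not all the $a_j$ vanish on $X'$. Then $\mu(\tau)\le\mu(\tau|_{X'})+t^2/m$.
\end{lemma}

\begin{proof}
Divide the $a_j$ by their greatest common divisor $F$, obtaining sections $b_j$ of $A=H^{\otimes t}(-F)$. Two general linear combinations of the $b_j$ have no component in common with each other or with $F$. So they cut out a scheme $Z$, empty or of pure dimension $n-2$, with
$$\deg Z=A^2\cdot H^{n-2}\le A\cdot(A+F)\cdot H^{n-2}=t\deg A\le t^2d.$$
The greatest common divisor $F'$ of the $b_j|_{X'}$ is a closed subscheme of $Z$, also empty or of pure dimension $n-2$. Hence $\deg F'\le t^2d$. Finally
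$$\mu(\tau|_{X'})=\frac{m\deg A-\deg F'}{md}\ge\mu(\tau)-\frac{t^2}{m},$$
as required.
\end{proof}

\section{A counting argument}

We first count sections on a single curve, a fibre product over $\P^1$, and then pass to the general curve of type $\m$ by semicontinuity.

Choose general sections $u,v,y_1,\dots,y_{n-1}$ of $H$. They define a finite morphism $\rho:X\to\P^n$ of degree $d$, which is flat because $X$ is smooth. By Bertini's theorem the curve $D_0=\{y_1=\dots=y_{n-1}=0\}\subset X$ is smooth and $u$ has simple zeros on it. So $(u:v):D_0\to\P^1$ is separable of degree $d$.

For $1\le i\le n-1$ take a smooth plane curve $D_i$ of degree $m_i$, and project it to $\P^1$ from a point which is not on $D_i$ and lies on a line transversal to $D_i$. This projection is separable. Composing with general automorphisms of $\P^1$, we arrange that the branch loci of $D_0,\dots,D_{n-1}$ are pairwise disjoint. In suitable coordinates the projection is $(u:v)$, and the equation $f_i(u,v,y_i)$ of $D_i$ is monic of degree $m_i$ in $y_i$. Put
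\begin{align*}
D&=D_1\times_{\P^1}\dots\times_{\P^1}D_{n-1}=\{f_1=\dots=f_{n-1}=0\}\subset\P^n,\\
\Gamma&=D_0\times_{\P^1}D.
\end{align*}
Both curves are smooth, because over any point of $\P^1$ at most one factor ramifies. The projection $\pi:\Gamma\to\P^1$ is generically \'etale, of degree $d\,m_1\cdots m_{n-1}$.

\begin{lemma}\label{deform}
There is a flat projective family over $\A^1$ whose fibre at $0$ is $\Gamma$ and whose other fibres are complete-intersection curves of type $\m$ in $X$. In particular $\Gamma$ and $D$ are connected.
\end{lemma}

\begin{proof}
Pull back the finite flat morphism $\rho$ along
$$D\times\A^1\to\P^n,\qquad \big((u:v:y),\varepsilon\big)\mapsto(u:v:\varepsilon y).$$
The fibre at $\varepsilon=0$ is $D_0\times_{\P^1}D$. The fibre at $\varepsilon\ne0$ is the subscheme of $X$ defined by the $f_i(u,v,y_i/\varepsilon)$. The family is smooth over a neighbourhood of $0$ and complete-intersection curves are connected, so $\Gamma$ is connected, and so is its image $D$.
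\end{proof}

\begin{lemma}\label{count}
Let $t\ge1$ be an integer and let $N$ be a line bundle on $\Gamma$ with $\deg N\le t\deg\pi$. Then $h^0(\Gamma,N)\le d\binom{t+n}{n}$.
\end{lemma}

\begin{proof}
Write $\pi_*N=\bigoplus\OO(e_j)$. The subsheaf $F=\bigoplus_{e_j\ge0}\OO(e_j+1)$ of $\pi_*N(1)$ has degree $h^0(\Gamma,N)$. We bound this degree after pulling back by the Galois closure $g:\widetilde\Gamma\to\P^1$ of $\pi$. All twists are by pull-backs of $\OO_{\P^1}(1)$.

On $\widetilde\Gamma$ we have $f_i=\prod_{0\le j<m_i}(y_i-\theta_{ij})$, where the $\theta_{ij}\in H^0(\widetilde\Gamma,\OO(1))$ are the pull-backs of $y_i$ by the $m_i$ maps $\widetilde\Gamma\to D_i$ over $\P^1$. For $J=(j_1,\dots,j_{n-1})$ with $0\le j_i<m_i$, put $|J|=\sum j_i$ and let $s_J:\widetilde\Gamma\to D$ be the map given by $y_i=\theta_{ij_i}$. The Newton polynomials
$$\nu_J=\prod_i\prod_{j<j_i}(y_i-\theta_{ij})$$
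decompose the structure sheaf of $D\times_{\P^1}\widetilde\Gamma$, as a module over $\OO_{\widetilde\Gamma}$, into the direct sum $\bigoplus_J\OO(-|J|)\,\nu_J$. Each product $(y_i-\theta_{ij_i})\nu_J$ is either zero or some $\nu_{J'}$ with $|J'|=|J|+1$. So if the summands are listed by decreasing $|J|$, the partial sums are ideals, and the successive quotients are the line bundles $\OO(-|J|)$ on the graphs of the $s_J$.

Let $V$ be the direct image of $N$ on $D$, a vector bundle of rank $d$. Tensor this filtration with the pull-back of $V(1)$ and push it down to $\widetilde\Gamma$. We get a filtration of $g^*\pi_*N(1)$ with quotients
$$V_J=(s_J^*V)(1-|J|).$$
The map $s_J$ has $d$ distinct lifts $\gamma:\widetilde\Gamma\to\Gamma$. The evaluation map $s_J^*V\to\bigoplus_\gamma\gamma^*N$ is generically an isomorphism, hence injective, and $\deg\gamma^*N\le t\deg g$. Therefore every subsheaf of $V_J$ has degree at most $d\max(t+1-|J|,0)\deg g$. Apply this to the graded pieces of the induced filtration of $g^*F$, and divide by $\deg g$:
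$$\deg F\le d\sum_J\max(t+1-|J|,0)\le d\binom{t+n}{n}.$$
The last inequality holds because the sum counts $n$-tuples $(J,j)$ of non-negative integers with $j_i<m_i$ and $|J|+j\le t$.
\end{proof}

\begin{proposition}\label{noether}
Fix $\m$ and an integer $t\ge1$. On a general curve $C$ of type $\m$, every line bundle $N$ with $\deg N\le t\deg C$ satisfies $h^0(C,N)\le d\binom{t+n}{n}$.
\end{proposition}

\begin{proof}
Put $l=t\,d\,m_1\cdots m_{n-1}$ and $h=d\binom{t+n}{n}$. A smooth connected projective curve has a line bundle of degree at most $l$ with $h^0>h$ if and only if it has points $x_1,\dots,x_l$ with $h^0(\OO(x_1+\dots+x_l))>h$. In a smooth projective family this is a closed condition on the base, by semicontinuity of $h^0$ and properness of the $l$-fold fibre power. By lemma \ref{count}, $\Gamma$ has no such line bundle. By lemma \ref{deform}, some smooth curve of type $\m$ therefore has none. Hence the general one has none.
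\end{proof}

We can now extend maps from $C$ to $X$.

\begin{proposition}\label{extend}
Let $Y\subset X\times\P^r$ be closed and let $c\ge0$ be an integer. There is an integer $m_\circ$ such that the following holds for every $\m\ge m_\circ$ and a general curve $C$ of type $\m$. Every morphism $\sigma:C\to\P^r$ with graph in $Y$ and $\mu(\sigma)\le c$ agrees, at the generic point of $C$, with a rational map $\tau:X\dashrightarrow\P^r$ with graph in $Y$ and $\mu(\tau)\le c$.
\end{proposition}

\begin{proof}
Choose $e\ge1$ such that $Y$ is cut out by sections of $H^{\otimes e}\boxtimes\OO(e)$. Since $h^0(X,H^{\otimes t})$ and $d\binom{t+c+n}{n}$ are both asymptotic to $d\,t^n/n!$, we can fix $t\ge1$ with
\begin{equation}\label{choice}
(r+1)\,h^0(X,H^{\otimes t})>r\,d\binom{t+c+n}{n}.
\end{equation}
Take any
$$m_\circ>\max\{\,e(t+1),\ (n-1)\,d\,t^2\,\}.$$
Let $\m\ge m_\circ$, and let $C$ be general enough that all the $X_i$ are smooth and irreducible and proposition \ref{noether} holds for the integer $t+c$.

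Write $\sigma=(z_0:\dots:z_r)$ with $z_j$ sections of $N=\sigma^*\OO(1)$, and say $z_0\ne0$. By \eqref{choice} and proposition \ref{noether}, the linear map
\begin{align*}
H^0(X,H^{\otimes t})^{\oplus(r+1)}&\longrightarrow H^0(C,N\otimes H^{\otimes t})^{\oplus r},\\
(a_0,\dots,a_r)&\longmapsto(a_jz_0-a_0z_j)_{1\le j\le r}
\end{align*}
kills some non-zero $(a_0,\dots,a_r)$. By \eqref{vanish}, not all the $a_j$ vanish on $C$. So $\tau=(a_0:\dots:a_r)$ agrees with $\sigma$ at the generic point of $C$.

Substituting the $a_j$ into an equation of $Y$ gives a section of $H^{\otimes e(t+1)}$ which vanishes on $C$. It is zero by \eqref{vanish}. Thus the graph of $\tau$ lies in $Y$.

Finally, lemma \ref{drop} applied to each pair $X_{i-1}\supset X_i$ gives
$$\mu(\tau)\le\mu(\sigma)+\sum_i\frac{t^2}{m_i}<c+\frac1d.$$
As $d\,\mu(\tau)$ is an integer, $\mu(\tau)\le c$.
\end{proof}

\section{Stable Restriction Theorem}

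\begin{theorem}\label{stable}
Let $G$ be reductive and let $E$ be a stable principal $G$-bundle on a large open set $U\subseteq X$. There is an integer $m_\circ$ such that, for every $\m\ge m_\circ$, the restriction of $E$ to a general curve of type $\m$ is stable.
\end{theorem}

\begin{proof}
There are finitely many standard maximal parabolics, so we may treat one of them, $P$, at a time. The line bundle $\mathcal L$ on $E/P$ defined by $-\chi_P$ is ample relative to $U$. Choose $b\ge1$ such that $\mathcal L^{\otimes b}$ is relatively very ample. Then choose $c\ge0$ such that its direct image on $U$, twisted by $H^{\otimes c}$, is generated by finitely many global sections. These give a closed embedding
$$E/P\hookrightarrow U\times\P^r\quad\text{over }U,\qquad \OO(1)|_{E/P}=\mathcal L^{\otimes b}\otimes H^{\otimes c}.$$
A reduction $E_P$ over a large open subset of $U$, or over a smooth projective curve in $U$, is now the same as a map $\sigma$ to $\P^r$ with graph in $E/P$. Since $\sigma^*\OO(1)=E_P(-b\chi_P)\otimes H^{\otimes c}$, we have
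$$\deg E_P(\chi_P)\ge0\iff\mu(\sigma)\le c.$$

Apply proposition \ref{extend} to $c$ and the closure $Y$ of $E/P$ in $X\times\P^r$. Let $C\subset U$ be a general curve of type $\m\ge m_\circ$. If $E|_C$ had a reduction with $\deg E_P(\chi_P)\ge0$, the proposition would give one over a large open subset of $U$. This is impossible because $E$ is stable.
\end{proof}

\section{Semistable Restriction Theorem}

We need the analogue of the fact that an extension of vector bundles of equal slope is semistable exactly when both ends are. It goes back to Ramanathan (see [8]). We include a proof valid in every characteristic, by the standard method of comparing two reductions through the Bruhat decomposition (compare [1], [9]).

\begin{lemma}\label{levi}
Let $E_P$ be a reduction of $E$ to a maximal parabolic $P$ over a large open set, with $\deg E_P(\chi_P)=0$. Let $L$ be the Levi quotient of $P$ and $E_L$ the induced $L$-bundle.

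{\rm(i)} If $E$ is semistable, then so is $E_L$.

{\rm(ii)} On a smooth projective curve, if $E_L$ is semistable, then so is $E$.
\end{lemma}

\begin{proof}
(i) Let $E_R$ be a reduction of $E_L$ to a parabolic $R\subset L$, and let $Q\subset P$ be the preimage of $R$. As $P/Q=L/R$, we get a reduction $E_Q$ of $E_P$. Since $\chi_Q=\chi_P+\chi_R$, we have $\deg E_R(\chi_R)=\deg E_Q(\chi_Q)\le0$.

(ii) Fix a maximal torus $T\subset P$ and a one-parameter subgroup $\lambda$ of $T$ whose grading of $\mathfrak g$ has $\mathfrak p=\mathfrak g_{\ge0}$. Identify $L$ with the centralizer of $\lambda$, so that $P\to L$ is the map $x\mapsto\lim_{s\to0}\lambda(s)x\lambda(s)^{-1}$.

Let $E_Q$ be any parabolic reduction of $E$, viewed as a section of $E_P\times^PG/Q$. By the Bruhat decomposition, $P$ has finitely many orbits on $G/Q$, and each contains a point fixed by $T$. Over a dense open subset $\Omega$ of the curve the section stays in one orbit. After replacing $Q$ by a conjugate, we may assume that $T\subset Q$ and that this orbit is $P/(P\cap Q)$. Then $E_P$ and $E_Q$ have a common reduction to $P\cap Q$ over $\Omega$. The map $P\to L$ sends $P\cap Q$ onto the parabolic subgroup $R=L\cap Q$ of $L$. We obtain a reduction $E_R$ of $E_L$ over $\Omega$, which extends to the whole curve because $L/R$ is projective.

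The $P$-stable subspaces $\mathfrak g_{\ge i}$ filter $E(\mathfrak g)$, and the associated graded bundle is $E_L(\mathfrak g)$. Give $E_Q(\mathfrak q)\subset E(\mathfrak g)$ the induced filtration. Since $\mathfrak q$ is a graded subspace of $\mathfrak g$, the subsheaf $\gr E_Q(\mathfrak q)$ of $E_L(\mathfrak g)$ agrees over $\Omega$ with the subbundle $E_R(\mathfrak q)$. It is therefore a subsheaf of full rank in that subbundle, and
$$\deg E_Q(\chi_Q)=\deg\gr E_Q(\mathfrak q)\le\deg E_R(\mathfrak q)=\deg E_R(\chi_Q|_R).$$

It remains to see that the last degree is at most $0$. Take a Borel subgroup $B$ with $T\subset B\subset Q$. The character $\chi_Q$ is dominant for $B$, so $\chi_Q|_R$ is dominant for the Borel subgroup $B\cap L\subset R$ of $L$. The torus $Z_0(L)/Z_0(G)$ has dimension one and $\chi_P$ is non-trivial on it. Hence a positive multiple of $\chi_Q|_R$ equals $\chi+a\chi_P$, with $a\in\mathbb Z$ and $\chi$ trivial on $Z_0(L)$. As $\chi_P$ is a character of $L$, the character $\chi$ is again dominant for $B\cap L$. Now $\deg E_R(\chi)\le0$ because $E_L$ is semistable, and $\deg E_R(\chi_P)=0$ by hypothesis.
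\end{proof}

\begin{theorem}\label{semistable}
Let $G$ be reductive and let $E$ be a semistable principal $G$-bundle on a large open subset of $X$. There is an integer $m_\circ$ such that, for every $\m\ge m_\circ$, the restriction of $E$ to a general curve of type $\m$ is semistable.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. If $E$ is stable, as it is when $G$ is a torus, theorem \ref{stable} applies. Otherwise $E$ has a reduction $E_P$ to a maximal parabolic over a large open set $U'$, with $\deg E_P(\chi_P)=0$. By lemma \ref{levi}(i), $E_L$ is semistable. Since $\dim L<\dim G$, there is an $m_\circ$ such that $E_L|_C$ is semistable for a general curve $C\subset U'$ of any type $\m\ge m_\circ$. Moreover
$$\deg E_P(\chi_P)|_C=m_1\cdots m_{n-1}\deg E_P(\chi_P)=0.$$
By lemma \ref{levi}(ii), $E|_C$ is semistable.
\end{proof}

\begin{remark}({\bf The generic curve})
In [2] the theorems are also stated for the generic fibre of the universal curve over $S_\m$. That form follows, even for the geometric generic fibre. A reduction violating semistability (resp.\ stability) there is defined over a finite extension of $k(S_\m)$, so it spreads out over a variety dominating $S_\m$. Its degree is constant in the resulting family. The general curve of type $\m$ would then carry such a reduction, contrary to theorem \ref{semistable} (resp.\ theorem \ref{stable}).
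\end{remark}

\begin{remark}({\bf Torsion-free sheaves})
A torsion-free sheaf is locally free on a large open set. So for the general linear groups, theorems \ref{semistable} and \ref{stable} give the restriction theorems of [6] and [7] for curves, neither of which was used above.
\end{remark}

\end{document}
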